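# A queueing network that is stable against every bounded-burst adversary but transient under Poisson arrivals

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Suppose that a queueing network stays bounded under every deterministic input of a given rate and bounded burstiness. We show that it need not be stable under random input of smaller rate, whatever moment conditions are imposed. For each $\epsilon>0$ we construct a multiclass network with static priorities whose backlog is $O(b+1)$ against every adversary of rate $1$ and burst $b$. Under Poisson or Bernoulli arrivals of any load in $[\epsilon,1)$, the same network is transient, and its expected backlog has exact order $\log t$. Worst-case stability does pass to random inputs with $p>2$ moments if the network also recovers from a backlog in linear time.

## 1. Introduction

Let $X_t$ be the number of jobs in a queueing network at time $t$. There are two standard ways to limit the input without specifying it. A *deterministic adversary* of rate $r$ and burst $b$ (Cruz, 1991; Borodin et al., 2001; Andrews et al., 2001) must obey

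> **(D)** In each time interval $I$, the arriving jobs bring at most $r|I|+b$ units of work to each station.

A *stochastic adversary* must obey

> **(S)** Given the past, the work brought to each station in the next step has mean at most $r'$ and $p$th moment at most $V$.

Suppose that $X_t$ is bounded under every input satisfying (D), for every $b$. If $r'<r$, must $\sup_t \mathbf E X_t$ be finite under (S)?

For a single queue and $p>2$ the answer is yes, by a theorem of Pemantle and Rosenthal (1999) that was motivated by stochastic adversaries. It concerns an adapted sequence $Z_n$ with $Z_0\le J$, drift at most $-a<0$ on $\{Z_n>J\}$, and increments whose conditional $p$th moments are bounded for some $p>2$. It states that $\sup_n \mathbf E (Z_n^+)^q<\infty$ for $0<q<p-1$. To apply this to a network, one needs a function with negative drift. Our question is whether worst-case stability is enough by itself.

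We show that it is not, even when $r=1$, $r'$ is arbitrarily small, and the arrivals are independent coin tosses. The service times in our example are deterministic, and each station uses a fixed priority order.

The reverse implication is known to fail. FIFO networks of Kelly type are stable under subcritical renewal input (Bramson, 1996), but can be unstable against a deterministic adversary (Andrews et al., 2001). Stability of an appropriate fluid model implies stochastic stability (Dai, 1995; Dai and Meyn, 1995) and adversarial stability (Gamarnik, 2000). Bradley (2014, Section C.14) raises the hope of carrying adversarial results over to stochastic networks through fluid limits. Bramson (1999) gives a stable stochastic network with an unstable fluid model, and Gamarnik and Hasenbein (2005) discuss converses to the fluid criteria. We know of no earlier network that is stable against all bounded-burst adversaries and unstable under Poisson input of smaller load.

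Our basic component, in which a job returns to a station with higher priority, comes from the unstable networks of Kumar and Seidman (1990), Lu and Kumar (1991), and Rybko and Stolyar (1992). Gamarnik and Katz (2009) used exactly timed priority networks to store counters, for one fixed deterministic input. Here the stored quantity must withstand all inputs: it can be increased only by a burst proportional to its current value.

Section 2 states the results and gives the short proof of the positive one. Section 3 describes the network, and Section 4 proves its worst-case stability. Section 5 reduces transience to a deterministic statement, which is proved in Section 6.

## 2. Main results

Time runs in steps $t=0,1,2,\ldots$, and intervals are sets of integers. A network has finitely many stations, each with finitely many buffers ranked in a fixed order. Each buffer has a positive integer service time. Jobs arrive on finitely many routes, each a finite sequence of buffers. The work that a job brings to a station is the sum of its service times there.

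In each step, each station gives one unit of service to the first job in its highest-ranked nonempty buffer. Interrupted service is resumed later. A job that arrives at step $t$ can be served at step $t$, and a job that finishes a service at step $t$ is in its next buffer at step $t+1$.

The network starts empty. We write $X_t$ for the number of jobs at the end of step $t$, with $X_t=0$ for $t<0$. The *load* of an i.i.d. input is the largest mean work per step brought to any station.

**Theorem 1.** *For every $\epsilon\in(0,1)$ there are a network and a constant $C$ with the following properties.*

*(i) Every input satisfying (D) with $r=1$ gives $X_t\le C(b+1)$ for all $t$.*

*(ii) Let the numbers of arrivals on each route at each step be i.i.d., either Poisson or Bernoulli, with load in $[\epsilon,1)$. Then almost surely $X_t\to\infty$ and $X_t=O(\log t)$. Moreover $\mathbf E X_t=\Theta(\log t)$.*

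**Remark.** The upper bounds in (ii) follow from (i) alone, so no network satisfying (i) can diverge faster. They also show that the network has full throughput while being transient, over a whole interval of loads.

One further deterministic hypothesis rules out such examples.

**Theorem 2.** *Let $r\le1$ and $K\ge1$. Suppose that $X_t\le K(b+1)$ whenever the arrivals in $(s,t]$ satisfy (D) and $t-s\ge KX_s$. Then, under (S) with $r'<r$ and $p>2$, we have $\sup_t\mathbf E X_t^q<\infty$ for $0<q<p-1$.*

This is a pathwise relative of the fluid criteria cited above, and we prove it at once.

PROOF: For each station consider the sequence that starts at $0$ and evolves by $Z\mapsto(Z+\text{arriving work}-r)^+$. Let $U_t$ be the largest of these at time $t$. By the theorem of Pemantle and Rosenthal, $\sup_t\mathbf E U_t^{q'}<\infty$ for $\max(1,q)<q'<p-1$. Fix $t$ and put
$$\delta=\frac1{16K^2},\qquad W=\max_{s\le t}\,\bigl(U_s-\delta(t-s)\bigr).$$
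The arrivals in $(s,t]$ satisfy (D) with $b=W+\delta(t-s)$.

Let $j_0$ be least with $2^{j_0}\ge8K^2(W+1)$. We claim that $X_{t-2^j}\le2^{j-1}/K$ for $j\ge j_0$. This is trivial for large $j$. If it holds for $j+1$, the hypothesis gives
$$X_{t-2^j}\le K(1+W+\delta2^{j+1})\le 2^{j-1}/K.$$
One more application gives $X_t\le K(1+W+\delta 2^{j_0})\le2K(W+1)$.

Let $y\ge4$ and $\ell=\lfloor y/2\rfloor$. Since $U$ falls by at most $1$ per step, $W>y$ implies $U_{t-j\ell}>y/2+\delta j\ell$ for some $j\ge0$. Markov's inequality, summed over $j$, gives $\mathbf P(W>y)=O(y^{-q'})$ uniformly in $t$. $\Box$

**Remark.** A visit of length $L$ can be replaced by $L$ unit visits of increasing priority. So Theorem 1 also holds with unit service times. The proof does need routes that revisit stations, and it leaves open the following question.

> Can the two kinds of stability be separated in this way under FIFO, or when no route visits a station twice?

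## 3. The counterexample

Choose a multiple $k$ of $10$ so large that
$$\epsilon k/4000\ \ge\ 7\gamma+1,\qquad\text{where }\gamma=2\log(1200k/\epsilon).\tag{1}$$
Put
$$m=2k,\qquad M=3k,\qquad d=4M,\qquad \rho=\frac1{100M}.$$
From now on $C$ denotes a constant depending only on $k$, which may change from line to line.

There are routes $1,\ldots,m$, whose indices are read modulo $m$, and one extra route $*$. Set $M_1=M_m=3$ and $M_i=M$ otherwise, and let $a_i=M_{i-1}$. A job on route $i$ visits, in order:

1. the *holds* $H_{i,k},\ldots,H_{i,1}$, for one step each;
2. the *gate* $G_i$, for $a_i$ steps (its *first pass*);
3. the *store* $S_i$, for one step;
4. the gate $G_i$ again, for $M_i$ steps (its *second pass*);
5. $S_{i+1},H_{i+2,1},H_{i+3,2},\ldots,H_{i+k+1,k}$, for $M_i$ steps each;
6. a final station $F_i$, for $100M$ steps.

The visits in parts 4 and 5 have top priority, and no station has two such buffers. A job on route $*$ visits $H_{1,1}$ for one step with lowest priority, and then a station $P$ for $M$ steps. It then joins the first-pass buffer of $G_1$ and continues as a job of route 1.

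Gate $i$ is *closed* at a step if it is serving a second pass, and *open* otherwise. Second passes at $G_i$ begin at least $M_i$ steps apart, so no job waits in part 5. Define
$$e_{i,j}=(j+1)d+1-a_i+3m\,\mathbf 1_{i\equiv1}.$$
Successive terms of $0,d,e_{i+2,1},\ldots,e_{i+k+1,k}$ increase by at least $M$. We insert private unit-time stations into route $i$ so that its visits in part 5 begin exactly $d,e_{i+2,1},\ldots,e_{i+k+1,k}$ steps after its second pass begins.

Call a store or hold *blocked* when it is serving its top buffer. Then:

- $S_i$ is blocked at $t$ exactly when gate $i-1$ is closed at $t-d$.
- $H_{i,j}$ is blocked at $t$ exactly when gate $i-1-j$ is closed at $t-e_{i,j}$.

A job *crosses* a hold or store when it is served there at lower priority. It is *admitted* when it completes its first pass. Let $x_i(t)$ be the number of jobs that, at the end of step $t$, have been admitted at gate $i$ and have not completed their second pass.

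Here is the idea. While a batch of $T$ jobs blocks $S_i$, gate $i$ has time to admit $T+1$ jobs. When the block lifts, these jobs return and close the gate, so that no others can join them. A batch thus travels around the ring, gaining one job at each stage. The holds collect the jobs needed, but $H_{1,1}$ releases them late, and this cancels the gain exactly. To do better, the input must create a queue at $P$ that outlasts the hold, which takes a burst of order $T$. Random input eventually supplies such a burst, and is much less likely to let the batch starve.

We record some elementary bounds. Suppose gate $i$ has $g$ open steps in $I=(s,t]$. It admits at most $\lceil g/a_i\rceil$ jobs in $I$, so
$$|I|-g\ \le\ M_i\bigl(x_i(s)+\lceil g/a_i\rceil\bigr).\tag{2}$$
Consequently
$$g\ge\theta_i\bigl(|I|-M_i(x_i(s)+1)\bigr),\qquad \theta_i:=\frac{a_i}{a_i+M_i}\ \ge\ \frac3{2M_{i+1}}.\tag{3}$$
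The last inequality is checked directly for $i=1,2,m-1,m$, and $\theta_i=1/2$ otherwise.

Say that a buffer has *rate $\alpha$ and latency $D$* if it completes at least $\alpha(|I|-D)$ jobs in every interval $I$ throughout which it is nonempty. By (3), as long as all the $x_i$ are at most $y$, the buffers in parts 1 and 2 have rate $1/(2M)$ and latency $M(y+3)$. They then have any smaller rate with the same latency.

The first lemma is a standard bound from network calculus (Cruz, 1991; Le Boudec and Thiran, 2001).

**Lemma 3.** *Let $J$ buffers in series each have rate $\alpha$ and latency $D$, and let them initially hold $Q$ jobs in all.*

*(a) Suppose at most $\alpha|I|+B$ jobs enter in each interval $I$. Then the buffers together never hold more than $B'=Q+B+\alpha J(D+1)$ jobs, and at most $\alpha|I|+B'$ jobs leave in each interval $I$.*

*(b) The initial jobs have left after $\lceil Q/\alpha+J(D+1)\rceil$ steps.*

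PROOF: Number the steps $1,2,\ldots$. Let $N_j(t)$ count the jobs past buffer $j$ after step $t$, and let $N_0(t)$ be $Q$ plus the number of entries so far. Put $N_j(-1)=0$. Let $s$ be the last step up to $t$ during which buffer $j$ is empty, or $0$ if there is none. Then
$$N_j(t)\ge N_{j-1}(s-1)+\alpha(t-s-D)^+.$$
Iterating gives $N_J(t)\ge N_0(s)+\alpha(t-s-J(D+1))^+$ for some $s\in[-1,t]$. This yields (b). It also yields $N_0(t')-N_J(t)\le B'+\alpha(t'-t)$ for $t'\ge t$, which gives (a). $\Box$

The second lemma traces a batch back to the one that created it.

**Lemma 4.** *Let gate $i$ be open at step $\tau$, with $x=x_i(\tau)\ge2$. Let $\sigma<\tau$ be the last step during which the lower buffer of $S_i$ is empty. Suppose $S_i$ has $\beta$ blocked and $g$ unblocked steps in $(\sigma,\tau)$, and put $y=x_{i-1}(\sigma-d)$. Then gate $i$ admits exactly $x+g$ jobs in $[\sigma,\tau]$, and:*

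*(a) $\beta\ge(x-1+g)a_i+2g-1$;*

*(b) $y\ge x-1$, and $y\ge x-1+g$ if $a_i=a_{i-1}$;*

*(c) $\tau-\sigma\le5My$.*

PROOF: The second-pass buffer is empty during step $\tau$. Since $x\ge2$, the lower buffer of $S_i$ is not. So there is an admission at $\sigma$, and one job crosses $S_i$ at each of the $g$ unblocked steps. These $g$ jobs, and all jobs admitted before $\sigma$, complete their second passes before $\tau$. This gives the number of admissions.

Counting the work of $G_i$ in $(\sigma,\tau]$ gives
$$\beta+g+1=\tau-\sigma\ge(x+g-1)a_i+gM_i.$$
Part (a) follows because $M_i\ge3$.

By (2) for gate $i-1$, we have $\beta\le a_i(y+\lceil g/a_{i-1}\rceil)$. Also $\lceil(2g-1)/a_i\rceil\ge\lceil g/a_i\rceil$ for every $g\ge0$. Together with (a), these give
$$y\ \ge\ x-1+g+\lceil g/a_i\rceil-\lceil g/a_{i-1}\rceil,$$
which implies (b). It also implies $g\le3y/2$. Then (c) follows from $\beta\le M(y+g)$. $\Box$

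## 4. The proof of Theorem 1(i)

Apply (D) at the stations $F_i$. Each route receives at most $\rho|I|+b$ jobs in each interval $I$, and so do routes $*$ and $1$ together. Let $Y=C_0(b+1)$, where $C_0$ is sufficiently large in terms of $k$. We claim that
$$x_i(t)\le Y+i\qquad(1\le i\le m)\tag{4}$$
for all $t$.

Let $\tau$ be the first step at which (4) fails. The offending gate admits a job at $\tau$, so it is open. By Lemma 4(b) it must be gate 1, and $x:=x_1(\tau)>Y+1$.

We first bound the delays before $\tau$. Put $D=M(Y+m+3)$. By Lemma 3, at most $\rho|I|+B_1$ jobs of route 1 cross $H_{1,1}$ in any interval $I$, where
$$B_1=b+\rho k(D+1)\le kY/50.$$
That hold is unblocked for at least $(|I|-D)/2$ steps of $I$. Subtracting the steps used by route 1 shows that the buffer of route $*$ there has rate $\rho$ and latency $2D$. The same is true of $P$. So Lemma 3(a) applies to these two buffers with
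$$B'=b+2\rho(2D+1)\le Y/20.$$

Applying the lemma again, with rate $2\rho$, shows that the first-pass buffer of $G_1$ holds at most $kY/10$ jobs. Each needs three open steps, and $\theta_1=1/2$. Hence, before $\tau$, the time from crossing $H_{1,1}$ to admission is at most
$$MY/20+6kY/10+3Y+C\ \le\ MY/2.\tag{5}$$

Now apply Lemma 4 to gate 1 at $\tau$, obtaining $\sigma$ and $g$. Let $\tau'\le\sigma-d$ be the last step at which gate $m$ is open, and put $x'=x_m(\tau')$. Then $x'\ge x_m(\sigma-d)>Y$. Apply Lemma 4 to gate $m$ at $\tau'$, obtaining $\sigma'$ and $g'$. Since $a_m=a_{m-1}=M$, parts (a) and (b) and the bound (4) give
$$\tau'-\sigma'\ge M(Y-1),\qquad x'+g'\le Y+m.\tag{6}$$

Let $\Delta=e_{1,1}-d=d+3m-2$ and $w=\tau'+\Delta$. Consider the $x+g$ jobs admitted at gate 1 in $[\sigma,\tau]$. By (5) and (6), none of them crossed $H_{1,1}$ at or before $\sigma'+\Delta$. At most $g'$ of them crossed it in $(\sigma'+\Delta,w)$, because it has exactly $g'$ unblocked steps there. The rest make their entire first passes in $(w,\tau]$. Thus
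$$x+g\ \le\ g'+\lfloor(\tau-w)^+/3\rfloor.\tag{7}$$

Gate $m$ has exactly $g$ open steps in $(\tau',\tau-d)$. So (2) gives
$$\tau-d-\tau'-1-g\le3\bigl(x'+\lceil g/M\rceil\bigr),$$
that is, $\tau-w\le g+3(x'-m+1+\lceil g/M\rceil)$. Since $\lfloor g/3\rfloor+\lceil g/M\rceil\le g$, we deduce from (7) and (6) that
$$x\ \le\ g'+x'-m+1\ \le\ Y+1.$$
This contradiction proves (4).

By (4), Lemma 3 and the estimates above, the number of jobs not yet admitted is always $O(b+1)$. No job waits in part 5, so the total number of jobs that have not reached a final station is also $O(b+1)$. Hence at most $\rho|I|+O(b+1)$ jobs enter $F_i$ in any interval $I$. Since $F_i$ has rate $\rho$ and latency $100M$, Lemma 3 completes the proof. $\Box$

## 5. Reduction to a deterministic question

We follow one batch around the ring. An index $n\ge1$ on a route or station is read modulo $m$. Put $u_1=k+4$ and $T_1=1$, and define
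$$f_n=u_n+M_nT_n,\qquad s_{n+1}=u_n+d,\qquad v_{n+1}=f_n+d,$$
$$u_{n+1}=v_{n+1}+1,\qquad T_{n+1}=x_{n+1}(v_{n+1}).$$
Call *stage $n$ regular* if the following hold. For $n=1$ we require only (R1).

- **(R1)** Gate $n$ is closed throughout $[u_n,f_n)$, and $x_n(f_n-1)=0$. If $n\not\equiv1$, no first pass at this gate is partly done at that time.
- **(R2)** Gate $n$ is open throughout $[s_n+3,u_n)$.
- **(R3)** $T_n=T_{n-1}+1$ if $n\not\equiv1$, while $T_{n-1}+1-m\le T_n\le T_{n-1}+1$ if $n\equiv1$.

Along regular stages, $T_{n+m}\ge T_n$, and $T_c\le T_n+m$ for $c\le n$. If stage $n-1$ is regular, then $S_n$ is blocked on $[s_n,v_n)$. Put
$$w_{n,j}=f_{n-1-j}+e_{n,j}\quad(1\le j\le k),\qquad z_n=u_{n-1-k}+e_{n,k},\qquad w_{n,k+1}=z_n-1.$$
If stage $c=n-1-j$ is regular, then
$$H_{n,j}\text{ is blocked on }(w_{n,j+1},w_{n,j}),\qquad w_{n,j}-w_{n,j+1}=M_cT_c+1.\tag{8}$$
So a block moves down the holds, starting at $z_n$, and no job can overtake it. It is lifted from the last hold at
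$$w_{n,1}=w_n:=s_n-a_n+3m\,\mathbf 1_{n\equiv1}.$$

We first check that a large batch can be built from the empty state.

**Lemma 5.** *There is an input, with at most one arrival per route per step, for which all stages are regular, $T_{n+m}=T_n+1$, and $x_n\le1$ on $[f_{n-m},s_n)$.*

PROOF: Prescribe $T_n=T_{n-1}+1$ for $n\not\equiv1$ and $T_n=T_{n-1}+2-m$ for $n\equiv1$. This fixes all the times above. Inject one job on route 1 at step $0$; its second pass begins at $u_1$.

For $n\ge2$, inject a *train* of $T_n-\mathbf 1_{n\equiv1}$ jobs on route $n$ at consecutive steps. Start it at $z_n$ if $n\ge k+2$, and at $w_n-k+1$ otherwise. For $n\equiv1$ with $n>1$, also inject $L=2T_{n-2}$ jobs on route $*$ at consecutive steps, starting at $s_n-3-LM$. This starting time is later than $u_{n-4}$.

The dynamics are deterministic, so it suffices to describe an evolution that obeys the priority rules. In it, gate $c$ is closed only during its intervals $[u_c,f_c)$, except that gate 1 also serves isolated jobs from route $*$ in $(u_{n-4},s_n)$ for $n\equiv1$.

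If $n\ge k+2$, the $\ell$th job of train $n$ crosses $H_{n,j}$ at $w_{n,j}+\ell-1$. Otherwise it crosses at $w_n-j+\ell$, without waiting. In both cases the train has left the holds by $v_n$. No later block interferes, because after $f_c$ the gate $c=n-1-j$ stays open until at least $u_{c+m-4}>v_n$. (If $c\le0$, it is open from time $0$ until then.) The train is admitted at steps $w_n+\ell a_n$, the last of which is $v_n$.

For $n\equiv1$, the jobs of route $*$ cross $H_{1,1}$ by step $w_{n,2}$, and leave $P$ at intervals of $M$ steps. The last is admitted at $s_n$ and waits at $S_1$. The others complete their second passes one at a time before $s_n$. They block each store or hold before stage $n$ does, at times when its lower buffer is empty.

Thus $T_n$ jobs wait at $S_n$. They cross it at consecutive steps from $v_n$, and close the gate on $[u_n,f_n)$. $\Box$

Fix a sufficiently large multiple $n_1$ of $m$, and put $t_0=z_{n_1}$. *Assume from now on that the arrivals before $t_0$ are those of Lemma 5.* This event has positive probability. The stages with $f_n\le t_0$, namely those with $n\le n_1-k-2$, are then regular.

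For $n\equiv1$ with $n>n_1$, say that stage $n$ is *boosted* if a job arrives on route $*$ at each of the $2T_{n-3}$ steps ending with $w_{n,2}$.

**Theorem 6.** *Let $f_n>t_0$, let all stages before $n$ be regular, and put $T=T_{n-1}$. Suppose that route $n$ receives*

*(A1) at most $\rho|I|+kT/100$ jobs in each interval $I\subset[t_0,s_n)$, and*

*(A2) at least $T+1$ jobs in $[z_n,z_n+kMT/10)$.*

*Then stage $n$ is regular, and $X_t\ge T$ on $[s_{n-1},s_n]$. If stage $n$ is boosted, then $T_n\ge T_{n-m}+1$.*

We prove this in Section 6, and first use it to finish the main theorem.

PROOF OF THEOREM 1(ii): Let $\nu$ be the mean number of arrivals per route per step. The most heavily loaded station is $F_1$, so the load is $200M\nu$. Hence $\epsilon/(200M)\le\nu\le\rho/2$. Let $T_0=T_{n_1-m+1}$, which tends to infinity with $n_1$.

Let $E_1$ be the event that the following holds for every integer $T\ge T_0$, each of the routes $1,\ldots,m$, and each interval $I\subset[t_0,t_0+e^{3\gamma T}]$. The number $N$ of arrivals on that route in $I$ is at most $\rho|I|+kT/100$, and it exceeds $T$ if $|I|=kMT/10$.

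For both arrival laws, $\mathbf Ee^{\pm N}\le\exp((e^{\pm1}-1)\nu|I|)$. So the two requirements fail with probabilities at most $e^{-kT/100}$ and $e^{T-\epsilon kT/4000}$. By (1), each is at most $e^{-7\gamma T}$. Therefore
$$\mathbf P(E_1^c)\le C\sum_{T\ge T_0}e^{-\gamma T}.$$

The steps that decide whether stage $n$ is boosted are determined at time $v_{n-3}$. They lie after that time and before $v_{n+m-3}$. Given the past at $v_{n-3}$, the stage is thus boosted with probability at least
$$(\nu/2)^{2T_{n-3}}\ge e^{-\gamma T_{n-3}}.$$
For each $T\ge T_0$, list the stages $n\equiv1$, $n>n_1$, with $T_{n-3}=T$. Let $E_2$ be the event that no such list begins with $\lceil e^{2\gamma T}\rceil$ unboosted stages. Then
$$\mathbf P(E_2^c)\le\sum_{T\ge T_0}\exp(-e^{\gamma T}).$$
For large $n_1$, the event $E_1\cap E_2$ has probability at least $1/2$.

On this event we verify (A1) and (A2) for every $n$ with $f_n>t_0$, by induction. Suppose they hold at the earlier stages, and put $T=T_{n-1}$. By Theorem 6, the earlier values $T_{c-3}$ with $c\equiv1$ are nondecreasing, and each boost raises them. So each value $T'$ persists for at most $e^{2\gamma T'}+2$ trips around the ring, each lasting at most $CT'$ steps. Hence, for large $T_0$,
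$$s_n-t_0\ \le\ C\sum_{T'\le T+m}T'e^{2\gamma T'}\ \le\ e^{3\gamma T}.\tag{9}$$

Now $E_1$ gives (A1). It also gives (A2) if $z_n\ge t_0$, since by (8) the interval in (A2) ends before $s_n$. If $z_n<t_0$, then $n_1-k-1\le n<n_1$. None of these stages is congruent to $1$, so $T$ has the value prescribed in Lemma 5. The train of that lemma, which is complete before $t_0$, then gives (A2).

By Theorem 6 and (9), with positive probability
$$\liminf_{t\to\infty} X_t/\log t\ \ge\ 1/(3\gamma).$$
Fatou's lemma gives the lower bound on $\mathbf EX_t$.

The buffer contents and remaining service times form a countable Markov chain, and we have shown that its empty state is transient. Every state leads to the empty state, through a long enough period without arrivals. So every state is transient. Each set $\{X\le K\}$ is finite, and hence $X_t\to\infty$ almost surely.

Finally, let $b_t$ be the least $b$ for which the arrivals up to time $t$ satisfy (D) with $r=1$. Since the load is below 1, Chernoff's bound gives $\mathbf P(b_t>y)\le C(t+1)^2e^{-\eta y}$ for some $\eta>0$. So $b_t=O(\log t)$, both almost surely and in mean. Part (i) gives $X_t\le C(b_t+1)$. $\Box$

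## 6. The proof of Theorem 6

Assume the hypotheses of the theorem. Since $n_1$ is large, $T$ is large compared with every constant $C$. By (R3), $|T_c-T|\le C$ for $n-3m\le c<n$.

We need two lemmas. The first shows that other traffic cannot form a second large batch. Say that index $c$ is *resting* at $t$ if $f_{c-m}\le t<s_c$.

**Lemma 7.** *If $c$ is resting at $t<s_n$, then $x_c(t)\le m+1$. Consequently, gate $c$ has at least $\theta_c|I|-C$ open steps in every interval $I\subset[f_{c-m},u_c)$ that ends before $s_n$.*

PROOF: Take the first $t$ at which the first assertion fails. Then $t\ge t_0$ by Lemma 5. Since $x_c(f_{c-m}-1)=0$, gate $c$ is open at $t$ and $x_c(t)=m+2$.

Apply Lemma 4. We have $\sigma\ge f_{c-m}$, so $\sigma-d\ge f_{c-1-m}$. Suppose $\sigma-d\ge s_{c-1}$. Then $(\sigma-d,t-d)\subset[s_{c-1},u_{c-1})$, and (R2) gives $\beta\le3$. But Lemma 4(a) gives $\beta\ge5$ whenever $x\ge3$. So $c-1$ is resting at $\sigma-d$.

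By the choice of $t$ and Lemma 4(c), $t-\sigma\le C$. Move back from $\sigma-d$ to the last open step of gate $c-1$. That index is still resting there, its value $x_{c-1}$ is at least $m+1$, and by (2) we have moved at most $C$ further steps.

Each repetition lowers the guaranteed value of $x$ by one, so we may make this argument $m$ times. We find that $c-m$ is resting at some time after $t-C$. Then $s_{c-m}>f_{c-m}-C$, which is false because $T_{c-m}$ is large.

The second assertion follows from (3) if $I$ begins at or before $s_c$, and from (R2) otherwise. $\Box$

The next bound has no additive error. This is what prevents the batch from losing jobs.

**Lemma 8.** *If stage $c$ is regular, the $\ell$th open step of gate $c$ from $f_c$ onward is at most $f_c+(\ell-1)M_{c+1}$.*

PROOF: Suppose that $g$ of the first $h$ steps are open. If $c\not\equiv1$, then (R1) gives $h-g\le M_c\lfloor g/a_c\rfloor$, so $g\ge\theta_ch$. If $c\equiv1$, then $h-g\le3g$, so $g\ge h/4$. In both cases $g\ge h/M_{c+1}$. Take $h=(\ell-1)M_{c+1}+1$. $\Box$

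PROOF OF THEOREM 6: Put $t^*=z_n+kMT/10$. At most two of the intervals in (8) have $M_c=3$. Hence
$$w_{n,3}-w_{n,k}\ge kMT/2.\tag{10}$$
Consider the jobs of route $n$ that are not admitted before $z_n$. Call them *early* if they cross $H_{n,1}$ before $w_n$, and *late* otherwise.

*The early jobs clear by $t^*$.* By (8), an early job crosses each $H_{n,j}$ no later than $w_{n,j+1}$. In particular it arrived before $z_n$.

Let $Q$ count the jobs of route $n$ that, just before $z_n$, are in the holds or, when $n\not\equiv1$, in the first-pass buffer. If $z_n\le t_0$, then $Q=0$ by the construction in Lemma 5. Otherwise there were at most $2T$ such jobs at $t_0$. By regularity and Lemma 7, all the $x_i$ are at most $T+C$ before $s_n$. So (A1) and Lemma 3(a) give
$$Q\ \le\ 2T+kT/100+(k+1)T/100+C\ \le\ kT/25.$$

While early jobs are waiting at $H_{n,j}$, the corresponding times at gate $c=n-1-j$ lie in $[f_{c-m},u_c)$. Also, $n$ is resting throughout $[z_n,s_n)$. By Lemma 7, the buffers therefore serve the early jobs, which are at the front, with rate $1/(2M)$ and latency $C$. By Lemma 3(b), these jobs leave the holds before $z_n+2MQ+C\le t^*$. If $n\not\equiv1$, they are also admitted by then.

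*Enough late jobs reach the last hold.* By (A2), the first $T+1$ late jobs arrive before $t^*$. Let $2\le j\le k$ and $c=n-1-j$. Suppose these jobs have all reached $H_{n,j}$ and time $w_{n,j}$ has come. Lemma 7, for the index $c+m$, applies at this hold up to time $w_n$. By that lemma and (3), the number of further steps needed for all of them to cross is at most
$$\frac{T+C}{\theta_c}\ \le\ \tfrac23M_{c+1}T+C\ <\ \tfrac34\,(w_{n,j-1}-w_{n,j})-1.$$

Put $y_j=w_n-\frac34(w_n-w_{n,j})$. Then $y_j\ge w_{n,j}$, and $y_k\ge t^*$ by (10). By downward induction on $j$, these jobs have all reached $H_{n,j}$ by time $y_j$. So $T+1$ jobs of route $n$ are waiting at $H_{n,1}$ at step $y_1=w_n$. They are in the network throughout $[s_{n-1},s_n]$, which proves the bound on $X_t$.

By Lemma 8 for stage $n-2$, the $\ell$th of them crosses $H_{n,1}$ by step $w_n+(\ell-1)a_n$. Since $v_n-w_n\le(T+1)a_n$, we conclude:
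$$\text{if gate $n$ is open throughout }(w_n,v_n],\text{ it serves a first pass at every step there.}\tag{11}$$

*The size of the batch.* By the regularity of stage $n-1$, the store $S_n$ is unblocked on $I_0=[s_{n-1}+3+d,\,s_n)$ and blocked on $[s_n,v_n)$. The interval $I_0$ lies after $t^*$ and has length at least $3T-C$.

Suppose $n\not\equiv1$. There are no admissions in $I_0$, and $x_n\le m+1$ at its start. So $x_n=0$ before $w_n$. Jobs admitted later cannot cross $S_n$ before $v_n$, so the gate is open throughout $(w_n,v_n]$. By (11), admissions occur exactly at
$$s_n,\ s_n+a_n,\ \ldots,\ s_n+Ta_n=v_n.$$
This gives (R2) and (R3), and no first pass is partly done at the end of step $v_n$.

Suppose $n\equiv1$. If the gate is open at $t$ and $S_1$ is unblocked at $t-1$, then the lower buffer of $S_1$ was empty during step $t-1$. Hence $x_1(t)\le1$. Such a step occurs within $C$ steps of the start of $I_0$, and $x_1$ increases only at open steps. So $x_1\le1$ on the rest of $I_0$.

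A job that crosses $S_1$ before $s_n$ therefore completes its second pass by $s_n+2$, and (R2) holds. Moreover, $T_n$ is the number of admissions in $[s_n-1,v_n]$, which is at most $T+1$. By (11), exactly $(v_n-w_n)/3=T+1-m$ of them occur in $(w_n,v_n]$. This gives (R3).

*The effect of a boost.* Consider the $2T_{n-3}$ steps ending with $w_{n,2}$. During these steps $H_{1,1}$ is unblocked, by (R2) for stage $n-2$. It has no job of route 1, since the early jobs have gone and the late jobs have not yet reached it. If the stage is boosted, a job of route $*$ thus crosses at each of these steps.

These jobs keep $P$ busy for at least $2MT_{n-3}$ steps, and so beyond $w_n=w_{n,2}+MT_{n-2}+1$. Therefore $P$ completes a job in $[s_n+2,s_n+M+1]$, and gate 1 admits a job in $[s_n+3,s_n+M+4]$. This admission precedes $w_n=s_n+2M-3$. Hence
$$T_n\ge T+2-m=T_{n-m}+1.$$

*The batch leaves together.* All the $T_n$ jobs are in the lower buffer of $S_n$ at step $v_n$, except possibly the last, which is there at $v_n+1$. By Lemma 8 for stage $n-1$, the $\ell$th of them crosses by step $v_n+(\ell-1)M_n$. Their second passes therefore fill $[u_n,f_n)$ without a break. No first pass is served in that interval, so (R1) holds. $\Box$

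This completes the proof of Theorem 1.
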